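# THE HOPF LEMMA FOR THE SCHRÖDINGER OPERATOR WITH AN ARBITRARY SIGNED POTENTIAL

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantitative Hopf lemma for $-\Delta+V$ that holds for *every* $V\in L^1_{\rm loc}(\Omega)$, whatever its sign and size near the boundary. If $u\not\equiv0$ is a nonnegative supersolution, then at almost every $a\in\partial\Omega$ the quantity $r^{-1}u(a-rn)\,e^{\Phi(a,r)}$ has a limit in $(0,+\infty]$ as $r\to0$. Here $\Phi(a,r)$ is a signed integral of $V$ over an arbitrarily narrow cone with vertex $a$, cut at height $r$. A version with a cutoff function contains the theorem of Orsina and Ponce on Hopf potentials. The exponent $\Phi$ is exact for small potentials that are square integrable along the cone.

## 1. Introduction and main results

Throughout the paper, $\Omega\subset\mathbb R^N$ is a smooth bounded domain and $N\ge2$. We write $d$ for the distance to $\partial\Omega$, $\sigma$ for the surface measure, $n$ for the outward unit normal, and $\nu=-n$. By the classical Hopf lemma, a positive superharmonic function cannot decay faster than $d$ at a boundary point. We study what becomes of this property for $-\Delta+V$ with $V\in L^1_{\rm loc}(\Omega)$. A *supersolution* always means a nonnegative function $u\in L^1_{\rm loc}(\Omega)$, not almost everywhere zero, such that $Vu\in L^1_{\rm loc}(\Omega)$ and
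$$-\Delta u+Vu\ge0\quad\text{in the sense of distributions in }\Omega .$$

Orsina and Ponce [10] call $V$ a *Hopf potential* if some nonnegative $\zeta_0\in W^{1,1}_0(\Omega)$ satisfies $V\zeta_0\in L^1(\Omega)$ and $\partial\zeta_0/\partial n<0$ almost everywhere. Their main theorem states that every supersolution $u\in W_0^{1,1}(\Omega)$ with $Vu\in L^1(\Omega)$ then satisfies $\partial u/\partial n<0$ almost everywhere. On the class
$$\mathcal D=\{w\in W^{1,1}_0(\Omega):\ \Delta w\text{ is a finite measure in }\Omega\},$$
the symbol $\partial/\partial n$ denotes the distributional normal derivative of [3]. For a general $u\in W^{1,1}_0(\Omega)$, it is the essential infimum of $\partial w/\partial n$ over all $w\in\mathcal D$ with $w\le u$.

That theorem is qualitative, depends only on the size of $V$, and gives no lower bound for other potentials. Ordinary differential equations suggest something more precise. By a theorem of Hartman and Wintner [9], if $\int_0t^3V^2\,dt<\infty$, then $u''=Vu$ has a solution that behaves like $r\exp(-\int_r^1tV\,dt)$ as $r\to0$. We show that a lower bound of this form holds in every dimension, at almost every boundary point, with no assumption on $V$.

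Fix $0<\delta\le1/4$ and $\eta=\eta_0^2$ with $\int\eta=1$, where $\eta_0\in C_c^\infty(\mathbb R^N)$ is radially nonincreasing and positive exactly on $B_\delta$. Let $r_0>0$ be small, depending on $\Omega$. For $a\in\partial\Omega$ and $0<t\le r_0$, set
$$\eta_{a,t}(x)=\frac1{t^N}\,\eta\Big(\frac{x-a-t\nu(a)}t\Big),\qquad \langle F\rangle_{a,t}=\int_\Omega F\,\eta_{a,t}.$$

**Definition 1.1.** A *cutoff* is a function $\psi\in W^{1,2}_{\rm loc}(\Omega)$ with $0\le\psi\le1$. It is *admissible at* $a\in\partial\Omega$ if
$$\int_0^{r_0}\big\langle d^2|\nabla\psi|^2+(1-\psi)^2\big\rangle_{a,t}\frac{dt}t<\infty .$$
We set
$$\Phi_\psi(a,r)=\int_r^{r_0}\langle d^2V\psi^2\rangle_{a,t}\frac{dt}t .$$

The basic choice is $\psi\equiv1$, which is admissible everywhere, and we then write $\Phi$. Other cutoffs allow one to disregard the values of $V$ on sets of small capacity. Denoting by $\widehat u$ the precise representative of $u$, we prove:

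**Theorem 1.** *Let $V\in L^1_{\rm loc}(\Omega)$, let $u$ be a supersolution of $-\Delta+V$, and let $\psi$ be a cutoff. For almost every $a\in\partial\Omega$ at which $\psi$ is admissible,*
$$\lim_{r\to0}\frac{\widehat u(a+r\nu(a))}r\,e^{\Phi_\psi(a,r)}\quad\text{exists and belongs to }(0,+\infty].\tag{1.1}$$

In particular, the Hopf lemma holds in its classical form,
$$\liminf_{r\to0}\frac{\widehat u(a+r\nu(a))}r>0,\tag{1.2}$$
at almost every point where $\psi$ is admissible and $\Phi_\psi(a,\cdot)$ is bounded from above. This condition is one-sided, allows cancellation, and involves $V$ only in a narrow cone.

For $\psi\equiv1$ there is an estimate that is uniform in the potential:

**Theorem 2.** *There is $C=C(\Omega,\eta,r_0)$ with the following property. For every $V\in L^1_{\rm loc}(\Omega)$ and every supersolution $u$, there is $\Xi:\partial\Omega\to[0,\infty]$ such that $\sigma(\{\Xi>\lambda\})\le Ce^{-\lambda/C}$ for all $\lambda>0$ and*
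$$\Big\langle\log\frac ud\Big\rangle_{a,r}\ge\Big\langle\log\frac ud\Big\rangle_{a,r_0}-\Phi(a,r)-\Xi(a)\quad\text{for all }a\in\partial\Omega,\ 0<r\le r_0 .$$

The exponent in (1.1) is the correct one:

**Theorem 3.** *There is $\epsilon_0=\epsilon_0(\Omega)>0$ such that, if $|V|\le\epsilon_0/d^2$, then $-\Delta+V$ has a supersolution $u_0\in W^{1,2}_0(\Omega)$ for which the limit (1.1), with $\psi\equiv1$, is finite at almost every $a$ satisfying*
$$\int_0^{r_0}\langle d^4V^2\rangle_{a,t}\frac{dt}t<\infty .\tag{1.3}$$
*Hence, if (1.3) holds on a Borel set $E\subset\partial\Omega$, then every supersolution satisfies (1.2) almost everywhere on $E$ if and only if $\sup_r\Phi(a,r)<\infty$ for almost every $a\in E$.*

The results of [10] correspond to the case where the positive part of the integrand in $\Phi_\psi$ is integrable:

**Corollary 1.2.** *Let $\zeta_0\in W^{1,1}_0(\Omega)$ be nonnegative with $V^+\zeta_0\in L^1(\Omega)$, and let $u$ be any supersolution. Then $\lim_{r\to0}\widehat u(a+r\nu(a))/r$ exists in $(0,+\infty]$ almost everywhere on $\{\partial\zeta_0/\partial n<0\}$. If moreover $u\in W^{1,1}_0(\Omega)$ and $V^+u\in L^1(\Omega)$, then $\partial u/\partial n<0$ almost everywhere on that set.*

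This contains [10, Theorem 1]. Taking a second supersolution as $\zeta_0$, one also gets [10, Theorem 2], which says that $\{\partial u/\partial n<0\}$ does not depend on $u$. We can identify this set. Let $B_{a,t}=B_{t/2}(a+t\nu(a))$. For $W\ge0$, let $\lambda_W(B)$ be the infimum of $\int_B(|\nabla\varphi|^2+W\varphi^2)$ over $\varphi\in W^{1,2}(B)$ with $\int_B\varphi^2=1$, and set
$$\Sigma_W=\Big\{a\in\partial\Omega:\int_0^{r_0}t\,\lambda_W(B_{a,t})\,dt<\infty\Big\}.$$

**Corollary 1.3.** *If $u\in W^{1,1}_0(\Omega)$ is a supersolution with $V^+u\in L^1(\Omega)$, then $\{\partial u/\partial n<0\}=\Sigma_{V^+}$ up to a negligible set. Moreover, $V$ is a Hopf potential if and only if $\Sigma_{|V|}$ has full measure.*

For nonnegative potentials, Ponce and Wilmet [12] related the Hopf lemma at a point to the solvability of the Dirichlet problem with a Dirac mass as boundary datum, and in [13] they gave another proof of the theorem of [10]. Ancona [1] found explicit criteria in Lipschitz domains when $0\le V\le C/d^2$. One of them is an almost everywhere criterion by integrals over cones, which is the model for Corollary 1.3.

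Lower bounds of the form $u\ge h\exp(-G(hV)/h)$, where $G$ is the Green operator and $h$ is a suitable superharmonic function, are due to Grigor'yan and Hansen [7] and, for signed $V$, to Grigor'yan and Verbitsky [8]. These are the closest predecessors of Theorems 1 and 2 that we know. They involve $V$ in the whole domain and give no information unless $G(hV^+)$ is finite.

A bound that involves $V$ only in a cone cannot hold at every boundary point (Example 7.1). Without (1.3), the upper bound on $\Phi$ remains sufficient for the Hopf lemma, but is not necessary (Example 7.3).

The proof starts in Section 2 from the inequality satisfied by $\log u$. Averaging it over a cone produces a positive quadratic term and a linear error. The error has almost zero mean with respect to the vertex, and Section 3 shows that the quadratic term absorbs it at almost every vertex. Section 4 compares cones with normal segments. We prove Theorems 1 and 2 in Section 5 and the corollaries in Section 6. Section 7 contains the proof of Theorem 3 and the examples.

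## 2. A logarithmic identity

Constants implicit in $\lesssim$ and $\approx$ depend only on $\Omega$, $\eta$ and $r_0$. We take $r_0$ so small that $d$ is smooth on $\{d\le2r_0\}$, that $d(a+t\nu(a))=t$ for $t\le r_0$, and that the maps $(a,t)\mapsto a+t(\nu(a)+z)$ with $|z|\le1/2$ are uniformly bi-Lipschitz on $\partial\Omega\times(0,r_0]$. For such $z$ and every Borel function $F\ge0$, we then have
$$\int_{\partial\Omega}\int_0^{r_0}F\big(a+t(\nu(a)+z)\big)\frac{dt}t\,d\sigma(a)\lesssim\int_\Omega\frac Fd .\tag{2.1}$$
We denote by $\bar x$ the boundary point nearest to $x$, and we define the vector field
$$J_{a,t}(x)=-d(x)\nabla\eta_{a,t}(x)-\eta_{a,t}(x)\frac{x-a}{d(x)} .$$

**Proposition 2.1.** *Let $u$ be a supersolution and $\psi$ a cutoff. Then $f=\log(u/d)$ belongs to $W^{1,2}_{\rm loc}(\Omega)$. With $h=d\,\psi\nabla f$, we have*
$$\begin{aligned}\langle d^2V\psi^2\rangle_{a,t}={}&R(a,t)+\langle|h|^2\rangle_{a,t}+\int_\Omega J_{a,t}\cdot\psi h+\langle\psi^2\nabla f\cdot(x-a)\rangle_{a,t}\\&-2\langle d\,\nabla\psi\cdot h\rangle_{a,t}+\langle\psi^2d\,\Delta d\rangle_{a,t},\end{aligned}\tag{2.2}$$
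*where $R(a,t)\ge0$.*

We use the logarithmic substitution familiar from proofs of the strong maximum principle; see [2].

**Lemma 2.2.** *If $u$ is a supersolution, then $\ell=\log u\in W^{1,2}_{\rm loc}(\Omega)$ and*
$$\int_\Omega\big(V\rho+\nabla\rho\cdot\nabla\ell-\rho|\nabla\ell|^2\big)\ge0\tag{2.3}$$
*for every nonnegative $\rho\in W^{1,2}(\Omega)\cap L^\infty(\Omega)$ with compact support.*

*Proof of Lemma 2.2.* Let the index $j$ denote mollification. The function $\ell_{j,\epsilon}=\log(u_j+\epsilon)$ satisfies
$$\Delta\ell_{j,\epsilon}+|\nabla\ell_{j,\epsilon}|^2\le\frac{(Vu)_j}{u_j+\epsilon}.$$
The right-hand side tends to $Vu/(u+\epsilon)$ in $L^1_{\rm loc}$ as $j\to\infty$. Testing with $\varphi^2$, where $\varphi\in C_c^\infty(\Omega)$, bounds $\nabla\ell_{j,\epsilon}$ in $L^2_{\rm loc}$. By weak lower semicontinuity, $\ell_\epsilon=\log(u+\epsilon)$ satisfies
$$\Delta\ell_\epsilon+|\nabla\ell_\epsilon|^2\le\frac{Vu}{u+\epsilon}\le|V|.$$
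Hence $\nabla\ell_\epsilon$ is bounded in $L^2_{\rm loc}$ as $\epsilon\to0$. Since $\{u>0\}$ has positive measure and $\Omega$ is connected, the Poincaré inequality bounds $\ell_\epsilon$ in $W^{1,2}_{\rm loc}$. Thus $u>0$ almost everywhere, $\ell\in W^{1,2}_{\rm loc}$, and $\Delta\ell+|\nabla\ell|^2\le V$. Mollifying $\rho$ gives (2.3). ∎

*Proof of Proposition 2.1.* Let $q=\psi^2\eta_{a,t}$, and let $R(a,t)$ be the integral in (2.3) with $\rho=d^2q$. Since $\nabla\ell=\nabla f+\nabla d/d$ and $|\nabla d|=1$,
$$\rho|\nabla\ell|^2-\nabla\rho\cdot\nabla\ell=d^2q|\nabla f|^2-d^2\nabla q\cdot\nabla f-q-d\,\nabla d\cdot\nabla q .$$
The last two terms integrate to $\int q\,d\,\Delta d$. Expanding $\nabla q$ and using the definition of $J_{a,t}$ gives (2.2). ∎

## 3. An exponential estimate along cones

For $h\in L^2_{\rm loc}(\Omega;\mathbb R^N)$, set
$$M_h(a,r)=\int_r^{r_0}\Big(\int_\Omega J_{a,t}\cdot h\Big)\frac{dt}t,\qquad A_h(a,r)=\int_r^{r_0}\langle|h|^2\rangle_{a,t}\frac{dt}t .$$

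**Proposition 3.1.** *The function $\Xi_h(a)=\sup_{0<r\le r_0}\big(|M_h(a,r)|-A_h(a,r)\big)$ satisfies*
$$\sigma(\{\Xi_h>\lambda\})\le Ce^{-\lambda/C}\quad\text{for every }\lambda>0,$$
*with $C$ independent of $h$. Moreover, $M_h(a,r)$ has a finite limit as $r\to0$ for almost every $a$ such that $A_h(a,0)<\infty$.*

This is a relative of the exponential square estimate of Chang, Wilson and Wolff [4]. What matters here is that $A_h$ is computed on the same cone as $M_h$, with a weight that vanishes on its sides, because (2.2) gives no control on a wider cone.

We need two lemmas. Observe first that $\eta_{a,t}(x)$ and $J_{a,t}(x)$ vanish unless $d(x)/2<t<2d(x)$ and $|a-\bar x|<3d(x)$. Both are bounded by $Ct^{-N}$ and are $Ct^{-N-1}$-Lipschitz in $a$. Since $\eta=\eta_0^2$,
$$|J_{a,t}|^2\lesssim t^{-N}\eta_{a,t}.\tag{3.1}$$

**Lemma 3.2.** *If $d(x)$ is small enough, then*
$$\int_0^{r_0}\!\!\int_{\partial\Omega}\eta_{a,t}(x)\,d\sigma(a)\frac{dt}t=\frac1{d(x)}+O(1),\qquad\int_0^{r_0}\!\!\int_{\partial\Omega}J_{a,t}(x)\,d\sigma(a)\frac{dt}t=O(1).$$

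*Proof of Lemma 3.2.* Consider first the half-space $\{x_N>0\}$. There $\int\eta_{a,t}(x)\,da=t^{-1}p(x_N/t)$ for a probability density $p$, so the first integral equals $1/x_N$. The term $-d\nabla\eta_{a,t}$ therefore integrates to $e_N/x_N$. So does $\eta_{a,t}(x)(x-a)/d$, because its horizontal part integrates to zero by symmetry. Hence the second integral vanishes.

In general, dilate by $1/d(x)$ about $\bar x$. The relevant part of the boundary becomes a graph of $C^1$ norm $O(d(x))$ over the tangent plane, and the integrands are smooth functions of $a$ and $\nu(a)$. The dilated integrals thus differ from the flat ones by $O(d(x))$. Undoing the dilation multiplies them by $1/d(x)$. ∎

For a Borel set $E\subset\partial\Omega$, put $L(E)=\sigma(E)\log\big(e\,\sigma(\partial\Omega)/\sigma(E)\big)$. Let $Q_0\subset\partial\Omega$ be a bi-Lipschitz image of $[0,1)^{N-1}$. We call *cubes* the images of the dyadic subcubes, and we denote by $\mathbb E_m$ the operator of $\sigma$-averaging over the cubes of generation $m$. We use the convention $0/0=0$. The next lemma adapts a classical telescoping argument for dyadic weights; compare [6].

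**Lemma 3.3.** *Let $\chi_E\ge w_0\ge w_1\ge\dots\ge0$ be Borel functions and $D_m=(\mathbb E_{m+1}-\mathbb E_m)w_m$. For a cube $Q$ of generation $k$, set*
$$v_Q=\fint_Qw_k,\qquad o_Q=\sum_{m\ge k}2^{k-m}\fint_Q\big(|D_m|+w_k-w_m\big).$$
*Then $\sum_Q\sigma(Q)\,o_Q^2/v_Q\le CL(E)$, where $C$ depends only on $N$ and the bi-Lipschitz constant.*

*Proof of Lemma 3.3.* For $m\ge k$, the averages of $\mathbb E_mw_m$ and of $w_k-w_m$ over $Q$ are at most $v_Q$. By the Cauchy–Schwarz inequality,
$$\frac{o_Q^2}{v_Q}\lesssim\sum_{m\ge k}2^{k-m}\fint_Q\Big(\frac{D_m^2}{\mathbb E_mw_m}+w_k-w_m\Big).$$
Since $\sum_k\int(w_k-w_{k+i})\,d\sigma\le i\,\sigma(E)$, it remains to estimate $\sum_m\int_{Q_0}D_m^2/\mathbb E_mw_m$.

The function $\beta(s)=s\log s-s$ is nonpositive and decreasing on $[0,1]$, and $\beta''(s)=1/s$. We have $\mathbb E_{m+1}w_m\lesssim\mathbb E_mw_m$ and $\mathbb E_mD_m=0$. Taylor's formula therefore gives
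$$\int_{Q_0}\frac{D_m^2}{\mathbb E_mw_m}\lesssim\int_{Q_0}\big(\beta(\mathbb E_{m+1}w_m)-\beta(\mathbb E_mw_m)\big)\le\int_{Q_0}\big(\beta(\mathbb E_{m+1}w_{m+1})-\beta(\mathbb E_mw_m)\big).$$
The sum over $m$ telescopes and is at most $-\int_{Q_0}\beta(\mathbb E_0w_0)\le L(E)$. ∎

*Proof of Proposition 3.1.* We claim that
$$\int_E\Xi_h\,d\sigma\lesssim L(E)\quad\text{for every Borel set }E\subset\partial\Omega.\tag{3.2}$$
Taking $E=\{\Xi_h>\lambda\}$ then yields the exponential bound.

By considering $\pm h$ and using monotone convergence, it suffices to bound the integral over $E$ of $(M_h-A_h)(a,r(a))$, where $r(\cdot)$ is a Borel function with finitely many values in $(0,r_0]$. For $t>0$, let $\varrho_t$ be the characteristic function of $\{a\in E:r(a)<t\}$, and set
$$j(x)=\int_0^{r_0}\!\!\int_{\partial\Omega}J_{a,t}(x)\varrho_t(a)\,d\sigma\frac{dt}t,\qquad\kappa(x)=\int_0^{r_0}\!\!\int_{\partial\Omega}\eta_{a,t}(x)\varrho_t(a)\,d\sigma\frac{dt}t .$$
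The integral to be bounded is
$$\int_\Omega\big(j\cdot h-\kappa|h|^2\big)\le\int_\Omega\frac{|j|^2}{4\kappa}.$$
Fix a small $d_0>0$. By (3.1) and the Cauchy–Schwarz inequality, the region $\{d\ge d_0\}$ contributes at most $C\sigma(E)$.

A finite atlas and the usual shifted dyadic grids provide finitely many systems of cubes with the following property. Whenever $d(x)<d_0$, the set $\partial\Omega\cap B_{3d(x)}(\bar x)$ lies in a cube $Q$ of one of the systems, of generation $k$ with $2^{-k}\approx d(x)$. The values of $t$ that matter for $x$ then lie in $[2^{-k-p},2^{-k+p}]$ for a fixed integer $p$. We use the notation of Lemma 3.3 with $w_m=\varrho_{2^{p-m}}$, so that $w_{k+2p}\le\varrho_t\le w_k$. On $Q$,
$$\varrho_t-v_Q=(\varrho_t-w_k)+\sum_{m\ge k}(\mathbb E_{m+1}-\mathbb E_m)w_k .$$
The $m$-th term of the sum has zero mean on each cube of generation $m$. The average over $Q$ of its absolute value is at most $\fint_Q(|D_m|+2(w_k-w_m))$. Consequently,
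$$\Big|\fint_Q\xi\,(\varrho_t-v_Q)\Big|\lesssim o_Q\quad\text{if }|\xi|\le1\text{ and }\xi\text{ is }2^k\text{-Lipschitz}.$$
Together with Lemma 3.2, this gives the first two of the following estimates at $x$, and (3.1) gives the third:
$$d\,|j|\lesssim o_Q+2^{-k}v_Q,\qquad d\,\kappa\ge\frac{v_Q}2-Co_Q,\qquad\frac{d\,|j|^2}\kappa\lesssim v_Q .$$
We use the first two if $Co_Q\le v_Q/4$, and the third otherwise. In both cases,
$$\frac{d\,|j|^2}\kappa\lesssim\frac{o_Q^2}{v_Q}+4^{-k}v_Q .$$
The integral of $1/d$ over the points $x$ associated with a given $Q$ is at most $C\sigma(Q)$. Summing over $Q$ and applying Lemma 3.3, we obtain (3.2).

For the last assertion, let $\omega(a)$ be the oscillation of $M_h(a,r)$ as $r\to0$. Given $\Lambda>0$, set $h_i=\Lambda h\chi_{\{d<1/i\}}$. Since $\Lambda M_h-M_{h_i}$ is constant for small $r$,
$$\Lambda\,\omega(a)\le2\,\Xi_{h_i}(a)+2A_{h_i}(a,0).$$
On $E=\{A_h(\cdot,0)<\infty\}$ the last term tends to zero as $i\to\infty$. Fatou's lemma and (3.2) give $\Lambda\int_E\omega\,d\sigma\lesssim1$. As $\Lambda$ is arbitrary, $\omega=0$ almost everywhere on $E$. ∎

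## 4. From cones to normal segments

To reach the normal segment we need a more singular average. Define a measure $\pi$ on $B_\delta$ by
$$\int\varphi\,d\pi=\varphi(0)+\int\varphi\,\eta+\int_0^1\!\!\int\varphi(sz)\,\eta(z)\,dz\,ds,$$
and set $[F]_{a,t}=\int F(a+t(\nu(a)+z))\,d\pi(z)$.

**Proposition 4.1.** *Let $F\in L^1_{\rm loc}(\Omega)$ be a nonnegative Borel function. For almost every $a\in\partial\Omega$ there is $C_a<\infty$ such that*
$$\int_r^{r_0}[F]_{a,t}\frac{dt}t\le C_a\Big(1+\int_r^{r_0}\langle F\rangle_{a,t}\frac{dt}t\Big)^{3/2}\quad\text{for every }0<r\le r_0 .$$

*Proof.* Denote by $A(a,r)$ the integral on the right-hand side. Since $\eta$ is radially nonincreasing, $\pi\lesssim\eta\,dz$ outside $B_{\delta/2}$. By (2.1), the range $t\ge r_0/2$ contributes a finite amount for almost every $a$. It therefore suffices to estimate
$$\widetilde A(a,r)=\int_{\{r<t<r_0/2\}}\int_{B_{\delta/2}}F\big(a+t(\nu(a)+z)\big)\,d\pi(z)\frac{dt}t .$$
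Choose $0<c<1/4$ such that
$$\eta_{a',s}\big(a+t(\nu(a)+z)\big)\ge c\,t^{-N}\quad\text{if }|z|\le\delta/2,\ |a'-a|\le2ct,\ t\le s\le(1+c)^2t.\tag{4.1}$$
Let $t_k=(1+c)^{-k}r_0$. Given $\lambda\ge1$, set $\theta=\lambda^{-1/4}$ and $\tau(a)=\inf\{r:A(a,r)\le\lambda\}$, so that $A(a,\tau(a))\le\lambda$. Call $a$ *sparse at level $k$* if
$$\tau(a)<t_k\quad\text{and}\quad\sigma\big(\{\tau<t_k\}\cap B_{ct_k}(a)\big)<\theta\,t_k^{N-1}.$$

For $k=0,1,\dots$ in turn, select balls $B_{ct_k}(a)$ for as long as possible, with $a$ sparse at level $k$ and outside all previously selected balls. Denote the selected balls by $B_i$ and their levels by $k_i$. The concentric balls of half the radius are disjoint, so $\sum_it_{k_i}^{N-1}\lesssim1$. A point that is sparse at level $k$ lies in some $B_i$ with $k_i\le k$, hence in $\{\tau<t_{k_i}\}\cap B_i$. All sparse points thus lie in a Borel set $Z$ with $\sigma(Z)\lesssim\theta$.

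Now set
$$K(x)=\int_{\partial\Omega}\int_{\tau(a')}^{r_0}\eta_{a',s}(x)\frac{ds}s\,d\sigma(a').$$
Let $x=a+t(\nu(a)+z)$ with $a\notin Z$, $\tau(a)<t<r_0/2$ and $|z|\le\delta/2$. Choose $k$ with $t\le t_k<(1+c)t$. Since $a$ is not sparse at level $k$, (4.1) gives $d(x)K(x)\gtrsim\theta$. By (2.1),
$$\int_{\partial\Omega\setminus Z}\widetilde A(a,\tau(a))\,d\sigma\lesssim\frac1\theta\int_\Omega FK=\frac1\theta\int_{\partial\Omega}A(a',\tau(a'))\,d\sigma\lesssim\lambda^{5/4}.$$
Hence $\widetilde A(a,\tau(a))\le\lambda^{3/2}$ outside a set of measure $C\lambda^{-1/4}$.

We take $\lambda=2^i$ and apply the Borel–Cantelli lemma. For almost every $a$ and all $i\ge i(a)$, the inequality $A(a,r)\le2^i$ implies $\widetilde A(a,r)\le2^{3i/2}$. This proves the proposition. ∎

## 5. Proofs of the main results

*Proof of Theorem 2.* Take $\psi\equiv1$ in (2.2). Since $\langle\nabla f\cdot(x-a)\rangle_{a,t}=t\frac{d}{dt}\langle f\rangle_{a,t}$ and $|\langle d\,\Delta d\rangle_{a,t}|\lesssim t$, integration with respect to $dt/t$ gives
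$$\langle f\rangle_{a,r}-\langle f\rangle_{a,r_0}+\Phi(a,r)\ge A_h(a,r)+M_h(a,r)-C\ge-\Xi_h(a)-C .$$
We conclude by Proposition 3.1 with $\Xi=\Xi_h+C$. ∎

*Proof of Theorem 1.* Let $f$ and $h$ be as in Proposition 2.1. We use the precise representatives of $f$ and $\psi$, and Borel representatives of their gradients. For a given $a$ we write $\nu=\nu(a)$, $A(r)=A_h(a,r)$, and
$$H(t)^2=[\,|h|^2\,]_{a,t},\qquad S(t)^2=[\,d^2|\nabla\psi|^2+(1-\psi)^2\,]_{a,t}.$$

*Step 1. Choice of the point $a$.*

Since $\Delta u$ is a locally finite measure, $u\in W^{1,1}_{\rm loc}(\Omega)$. The points that are not Lebesgue points of $u$, $f$ or $\psi$ thus form a set of zero $\mathcal H^{N-1}$ measure [5]. Almost every normal segment avoids this set, and $\widehat u=d\,e^f$ on such a segment.

Take mollifications $f_j$ and $\psi_j$ that converge to $f$ and $\psi$ in $W^{1,2}_{\rm loc}$ with summable errors. By (2.1), for almost every $a$ these functions and their gradients, evaluated at $a+t(\nu+z)$, converge in $L^2((r,r_0)\times B_\delta;dt\,d\pi)$ for every $r>0$. In particular, $f$ and $\psi$ are locally absolutely continuous on the normal segment, with derivatives $\nabla f\cdot\nu$ and $\nabla\psi\cdot\nu$.

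By Proposition 4.1, almost every $a$ at which $\psi$ is admissible satisfies
$$\int_0^{r_0}S^2\frac{dt}t<\infty,\qquad\int_r^{r_0}H^2\frac{dt}t\le C_a(1+A(r))^{3/2}.\tag{5.1}$$
By Proposition 3.1 applied to $\psi h/2$, we may also assume that $M(r)=M_{\psi h}(a,r)$ satisfies
$$|M(r)|\le\tfrac12A(r)+C_a,\qquad M(r)\text{ converges as }r\to0\text{ if }A(0)<\infty.\tag{5.2}$$

Fix $a$ with all these properties. By (5.1), the function $(1-\psi(a+t\nu))^2$ has an integrable derivative and is integrable with respect to $dt/t$, so it tends to zero. Choose $t_1<r_0/2$ such that $\psi(a+t\nu)\ge1/2$ for $t\le t_1$.

*Step 2. Comparison of the radial derivative on the cone and on its axis.*

Let $b=\psi^2\nabla f$, and set
$$I(t)=\langle b\cdot(x-a)\rangle_{a,t},\qquad I_0(t)=t\,b(a+t\nu)\cdot\nu,$$
$$T(t)=\int_0^1\!\!\int b\big(a+t(\nu+sz)\big)\cdot tz\ \eta(z)\,dz\,ds .$$
These three functions are bounded in absolute value by $CH(t)$.

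Assume for a moment that $f$ and $\psi$ are smooth. Regarding them as functions of $(s,t)$ through the point $a+t(\nu+sz)$, we have
$$\partial_s(\psi^2\partial_tf)-\partial_t(\psi^2\partial_sf)=2\psi\,(\partial_s\psi\,\partial_tf-\partial_t\psi\,\partial_sf).$$
Multiplying by $t\,\eta(z)$ and integrating in $s$ and $z$, we get
$$I-I_0=tT'+e_1,\qquad|e_1|\lesssim HS.\tag{5.3}$$
By the convergences in Step 1, (5.3) also holds for our $f$ and $\psi$, in the sense of distributions on $(0,r_0)$. Thus $T$ has a locally absolutely continuous representative. The bounds on $T$ and $tT'$ give
$$|T(r)|\lesssim\int_r^{2r}(H+HS)\frac{dt}t\quad\text{for every }r\le t_1.\tag{5.4}$$

*Step 3. Conclusion.*

Let $\phi(t)=f(a+t\nu)$. For $t\le t_1$ we have $|t\phi'-I_0|\lesssim HS$, because $\psi\ge1/2$ on that part of the segment. Combining this with (2.2) and (5.3), we find
$$\langle d^2V\psi^2\rangle_{a,t}-t\phi'(t)=R(a,t)+\langle|h|^2\rangle_{a,t}+\int_\Omega J_{a,t}\cdot\psi h+tT'(t)+e_2(t),$$
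where $|e_2|\lesssim HS+t$. Integration over $(r,t_1)$ with respect to $dt/t$ yields
$$\phi(r)+\Phi_\psi(a,r)=\text{const}+\int_r^{t_1}R\,\frac{dt}t+A(r)+M(r)-T(r)+\int_r^{t_1}e_2\frac{dt}t .\tag{5.5}$$

Suppose that $A(0)=\infty$. By (5.1) and (5.4), the last two terms are $O((1+A(r))^{3/4})$. By (5.2) and $R\ge0$, the right-hand side of (5.5) tends to $+\infty$.

Suppose that $A(0)<\infty$. Then $H\in L^2(dt/t)$, so $T(r)\to0$ and the last integral converges absolutely. Also $M(r)$ converges, and the integral of $R$ is monotone in $r$. The right-hand side of (5.5) has a limit in $(-\infty,+\infty]$.

Since $e^{\phi(r)}=\widehat u(a+r\nu)/r$, the proof is complete. ∎

*Remark 5.1.* The proof shows that, for almost every $a$ at which $\psi$ is admissible, the limit (1.1) is finite if and only if $A_h(a,0)$ and $\int_0^{r_0}R(a,t)\,dt/t$ are both finite.

## 6. Hopf potentials revisited

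Let $G$ and $P$ be the Green function and the Poisson kernel of $-\Delta$ in $\Omega$. We use the classical estimates (see e.g. [14])
$$G(x,y)\lesssim\frac{d(x)d(y)}{|x-y|^{N-1}(|x-y|+d(x))},\qquad|\nabla_xG(x,y)|\lesssim\frac1{|x-y|^{N-1}},\qquad P(y,a)\approx\frac{d(y)}{|y-a|^N}.\tag{6.1}$$
Fix a nonnegative $\vartheta\in C_c^\infty(\Omega)$, not identically zero, and let $g=G\vartheta$. Then $g$ is smooth on $\overline\Omega$, superharmonic, and $g\approx d$. Let $\chi_\epsilon=\chi(g/\epsilon)$, where $\chi$ is smooth and nondecreasing, with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$.

**Proposition 6.1.** *Let $W\in L^1_{\rm loc}(\Omega)$ and $\zeta_0\in W^{1,1}_0(\Omega)$ be nonnegative with $W\zeta_0\in L^1(\Omega)$. There is a sequence of cutoffs $(\psi_k)$ such that, for almost every $a\in\{\partial\zeta_0/\partial n<0\}$, some $\psi_k$ is admissible at $a$ and satisfies*
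$$\int_0^{r_0}t\fint_{B_{a,t}}\big(|\nabla\psi_k|^2+W\psi_k^2\big)\,dt<\infty.\tag{6.2}$$
*Moreover, almost every such $a$ belongs to $\Sigma_W$.*

**Lemma 6.2.** *If $\zeta\in\mathcal D$, then for almost every $a\in\partial\Omega$,*
$$\lim_{t\to0}\fint_{B_{a,t}}\Big|\frac\zeta d+\frac{\partial\zeta}{\partial n}(a)\Big|=0 .$$

*Proof of Lemma 6.2.* Let $\mu=-\Delta\zeta$, so that $\zeta=G\mu$. By Fubini's theorem, $P(\cdot,a)\in L^1(|\mu|)$ for almost every $a$. Harmonic test functions in the definition of the normal derivative show that $-\partial\zeta/\partial n(a)=\int P(\cdot,a)\,d\mu$ almost everywhere. For each $y\in\Omega$, the average over $x\in B_{a,t}$ of $|G(x,y)/d(x)-P(y,a)|$ tends to zero. By (6.1), it is at most $CP(y,a)$. We conclude by dominated convergence. ∎

*Proof of Proposition 6.1.* By [10, Proposition 2.5], there is $\zeta\in\mathcal D$ with $0\le\zeta\le\zeta_0$ and $\partial\zeta/\partial n<0$ almost everywhere on $\{\partial\zeta_0/\partial n<0\}$. The class $\mathcal D$ is stable under minima [10, Lemma 2.4], so $v=\min\{k\zeta,g\}\in\mathcal D$. Being bounded, $v$ also belongs to $W^{1,2}(\Omega)$. Set $\psi_k=v/g$. An integration by parts gives
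$$\int_\Omega\nabla v\cdot\nabla(\chi_\epsilon\psi_k)=\int_\Omega\chi_\epsilon\,g|\nabla\psi_k|^2+\int_\Omega\psi_k^2\Big(\nabla g\cdot\nabla\chi_\epsilon-\frac12\Delta(g\chi_\epsilon)\Big).$$
The left-hand side is at most $|\Delta v|(\Omega)$. The last integrand is $O(1/\epsilon)$ on $\{g\le2\epsilon\}$ and bounded elsewhere. Letting $\epsilon\to0$, we get $d|\nabla\psi_k|^2\in L^1(\Omega)$. We also have $d\,W\psi_k^2\lesssim kW\zeta_0\in L^1(\Omega)$. By (2.1), property (6.2) holds for all $k$ and almost every $a$.

Let $a$ satisfy Lemma 6.2 with $\partial\zeta/\partial n(a)<0$. For $k$ large, $\psi_k=1$ on at least half of $B_{a,t}$ for all small $t$. The Poincaré inequality and (6.2) show that $\psi_k$ is admissible at $a$. Using $\psi_k$ as a competitor for $\lambda_W(B_{a,t})$ shows that $a\in\Sigma_W$. ∎

**Lemma 6.3.** *Let $u\in W_0^{1,1}(\Omega)$ be a supersolution with $V^+u\in L^1(\Omega)$. Then $\partial u/\partial n<0$ at almost every point where (1.2) holds.*

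*Proof.* Let $v=\min\{u,g\}\in W^{1,1}_0(\Omega)$. By Kato's inequality [11], $V^+u-\Delta v$ is a nonnegative measure. It is finite, because $|\int v\,\Delta\chi_\epsilon|\lesssim1$. Hence $v\in\mathcal D$ and $\partial u/\partial n\le\partial v/\partial n$.

Up to a negligible set, the points satisfying (1.2) are covered by the sets
$$E_m=\{a:\ v(a+t\nu(a))\ge t/m\text{ for almost every }t<1/m\}.$$
At a density point of $E_m$, we have $\liminf_{t\to0}\fint_{B_{a,t}}v/d\ge1/m$. By Lemma 6.2, $\partial v/\partial n\le-1/m$ almost everywhere on $E_m$. ∎

*Proof of Corollary 1.2.* Apply Proposition 6.1 with $W=V^+$. By (6.2), $\Phi_{\psi_k}(a,r)$ has a limit in $[-\infty,+\infty)$. Theorem 1 gives the first assertion, and Lemma 6.3 the second. ∎

*Proof of Corollary 1.3.* Proposition 6.1 with $\zeta_0=u$ shows that $\{\partial u/\partial n<0\}\subset\Sigma_{V^+}$ up to a negligible set. For the converse, let
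$$\mathcal E(\varphi,B)=\int_B\Big(|\nabla\varphi|^2+V^+\varphi^2+\frac{(1-\varphi)^2}{d^2}\Big).$$
Take a Whitney covering of $\Omega$ by balls $B_i=B_{d(x_i)/20}(x_i)$, with a subordinate partition of unity $(\xi_i)$ such that $|\nabla\xi_i|\lesssim1/d$. Let $\varphi_i$ minimize $\mathcal E(\cdot,B_i)$ in $W^{1,2}(B_i)$. Then $0\le\varphi_i\le1$, and $\psi=\sum_i\xi_i\varphi_i$ is a cutoff.

The support of $\eta_{a,t}$ meets a bounded number of balls $B_i$, all contained in $B_{a,t}$. Since $1-\psi=\sum_i\xi_i(1-\varphi_i)$, minimality gives, for every $\varphi\in W^{1,2}(B_{a,t})$,
$$\big\langle d^2|\nabla\psi|^2+(1-\psi)^2+d^2V^+\psi^2\big\rangle_{a,t}\lesssim t^{2-N}\mathcal E(\varphi,B_{a,t}).$$
If $\varphi\ge0$ has mean $m$ on $B_{a,t}$ and $\fint\varphi^2=1$, then
$$\fint(1-\varphi)^2=2(1-m)\le2(1-m^2)\lesssim t^2\fint|\nabla\varphi|^2 .$$
The average above is therefore at most $Ct^2\lambda_{V^+}(B_{a,t})$. At every $a\in\Sigma_{V^+}$, the cutoff $\psi$ is thus admissible and $\Phi_\psi$ is bounded from above. Theorem 1 and Lemma 6.3 give the converse inclusion.

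If $V$ is a Hopf potential, then $\Sigma_{|V|}$ has full measure by Proposition 6.1. Conversely, the equation $-\Delta\zeta_0+|V|\zeta_0=1$ has a nonnegative solution $\zeta_0\in W^{1,1}_0(\Omega)$ with $V\zeta_0\in L^1(\Omega)$ [10, Proposition 3.2]. By the first part, $\partial\zeta_0/\partial n<0$ almost everywhere on $\Sigma_{|V|}$. ∎

## 7. Sharpness of the exponent

*Proof of Theorem 3.* *Step 1. A linear estimate.*

For $U$ with $d^2U$ bounded, let $\mathcal TU=-G(gU)/g$. With $\rho=|x-y|$, we have
$$\Big|\nabla_x\frac{G(x,y)}{g(x)}\Big|\lesssim\frac{d(y)}{\rho^{N-1}(\rho+d(x))^2}.$$
For $\rho\le d(x)/2$ this follows from (6.1). For $\rho>d(x)/2$ it follows from the $C^2$ estimates up to the boundary for $G(\cdot,y)$, which is harmonic in $\Omega\cap B_{\rho/2}(x)$, vanishes on $\partial\Omega$, and is at most $Cd(y)\rho^{1-N}$ there. Hence
$$d(x)|\nabla\mathcal TU(x)|\lesssim\int_\Omega\Gamma(x,y)\,d(y)^2|U(y)|\,dy,\qquad\Gamma(x,y)=\frac{d(x)}{\rho^{N-1}(\rho+d(x))^2}.$$

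For a nonempty set $F\subset\partial\Omega$, let $w=(d/\operatorname{dist}(\cdot,F))^{1/2}$, and let $\|\cdot\|_F$ be the norm of $L^2(\Omega;w\,dx/d)$. We have $\rho+d(x)\approx\rho+d(y)$ and $w(x)\le w(y)(1+2\rho/d(y))^{1/2}$. It follows that
$$\int_\Omega\Gamma(x,y)\,dy\lesssim1,\qquad\int_\Omega\Gamma(x,y)\frac{w(x)}{d(x)}\,dx\lesssim\frac{w(y)}{d(y)} .$$
By Schur's test, with constants that depend only on $\Omega$,
$$\|d\,\nabla\mathcal TU\|_\infty\lesssim\|d^2U\|_\infty,\qquad\|d\,\nabla\mathcal TU\|_F\lesssim\|d^2U\|_F.\tag{7.1}$$

*Step 2. Construction of $u_0$.*

For $\epsilon_0$ small, (7.1) shows that $U\mapsto V-|\nabla\mathcal TU|^2$ is a contraction of $\{\|d^2U\|_\infty\le2\epsilon_0\}$. Let $U$ be its fixed point and $f_0=\mathcal TU$. The iterates starting from $0$ satisfy
$$\|d^2U_{i+1}\|_F\le\|d^2V\|_F+\tfrac12\|d^2U_i\|_F,$$
so that
$$\|d\,\nabla f_0\|_F\lesssim\|d^2V\|_F\quad\text{for every }F.\tag{7.2}$$
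Set $u_0=ge^{f_0}$. From $\Delta(gf_0)=g(V-|\nabla f_0|^2)$ we obtain
$$-\Delta u_0+Vu_0=\vartheta\,(1-f_0)\,e^{f_0}.$$
For $\epsilon_0$ small, $f_0\le1$ on the support of $\vartheta$, so $u_0$ is a supersolution. Since $|\nabla f_0|\lesssim\epsilon_0/d$, we also have $u_0\lesssim d^{3/4}$ and $|\nabla u_0|\lesssim d^{-1/4}$, whence $u_0\in W^{1,2}_0(\Omega)$.

Near $\partial\Omega$, $u_0$ is a positive solution in $W^{2,p}_{\rm loc}$ for every $p<\infty$, and so $R(a,t)=0$ for small $t$. Moreover, $\log(g/d)$ is Lipschitz. By Remark 5.1, it remains to prove that $\int_0^{r_0}\langle d^2|\nabla f_0|^2\rangle_{a,t}\,dt/t$ is finite for almost every $a$ satisfying (1.3).

*Step 3. Localization.*

Let $F_0$ be the set where the integral in (1.3) is at most $m$. Let $F$ be the set of $a\in F_0$ such that $\sigma(F_0\cap B_s(a))\ge s^{N-1}/m$ for all $s\le1$. As $m$ ranges over $\mathbb N$, these sets $F$ cover almost all points satisfying (1.3). We claim that $\|d^2V\|_F<\infty$. Only the region $\{d<r_0/2\}$ matters.

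If $\operatorname{dist}(\bar x,F)<c\,d(x)$, then (4.1) gives
$$\int_{F_0}\int_0^{r_0}\eta_{a,t}(x)\frac{dt}t\,d\sigma(a)\gtrsim\frac1{m\,d(x)}.$$
The integral of $d^3V^2$ over these points is thus at most $Cm^2$.

At the other points, $d^2V$ is bounded and $w^2\le2d/\operatorname{dist}(\bar x,F)$. The integral of $w/d$ over the corresponding part of each normal segment is bounded by a constant. This proves the claim.

By (7.2), $\|d\,\nabla f_0\|_F<\infty$. Since $w\gtrsim1$ on the support of $\eta_{a,t}$ for $a\in F$, the required finiteness follows from (2.1). Finally, the last assertion of the theorem follows from Theorem 1 in one direction, and from the behavior of $u_0$ in the other. ∎

*Example 7.1.* The exceptional set in Theorem 1 cannot be removed, and the tail in Theorem 2 cannot decay faster than exponentially. Take coordinates in which $0\in\partial\Omega$ and $\nu(0)=e_N$. Let $u$ be smooth and positive in $\Omega$, and equal to $x_N^2-x_1^2$ on the cone $\{2|x'|<x_N<2r_0\}$. Set $V=\Delta u/u$, which vanishes on that cone. Then $\Phi(0,\cdot)=0$, and the limit (1.1) at the origin is zero. For $a$ near $0$ and $r=C|a|$ we still have $\Phi(a,r)=0$, which forces $\Xi(a)\ge\log(1/|a|)-C$.

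*Example 7.2.* Let $1/2<\gamma\le1$, let $(\varepsilon_Q)$ be independent symmetric random signs indexed by the Whitney cubes of $\Omega$, and set
$$V=\frac{\epsilon_0}{d^2(1+|\log d|)^\gamma}\sum_Q\varepsilon_Q\chi_Q .$$
Since $\gamma\le1$, the set $\Sigma_{|V|}$ is empty and $V$ is not a Hopf potential. Since $\gamma>1/2$, condition (1.3) holds everywhere. For each $a$, $\Phi(a,r)$ differs by $o(1)$ from a partial sum of a random series with square summable coefficients, so it converges almost surely. By Fubini's theorem, the following holds for almost every choice of signs: every supersolution satisfies (1.2) almost everywhere, and $u_0$ has a finite nonzero classical normal derivative almost everywhere.

*Example 7.3.* Condition (1.3) cannot be dropped from Theorem 3. Let $u_*=d\,e^{\alpha\sin\log d}$, and set $V=\Delta u_*/u_*$ on $\{d<r_1\}$ and $V=0$ elsewhere, with $\alpha,r_1>0$ small. Near the boundary,
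$$d^2V=\alpha(\cos\log d-\sin\log d)+\alpha^2\cos^2\log d+O(d).$$
Thus $|V|\le\epsilon_0/d^2$, while $\Phi(a,r)=\frac{\alpha^2}2\log\frac1r+O(1)\to+\infty$. Nevertheless, Hardy's inequality yields the weak maximum principle for $-\Delta+V$. Every supersolution therefore dominates a positive multiple of $u_*\approx d$ near $\partial\Omega$, and (1.2) holds.
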